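# Sink-free orientations in linear time, and deterministic counting for read-twice formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample an exactly uniform sink-free orientation of an arbitrary graph in expected linear time. The best previous bound for general graphs was quadratic. We also give a deterministic fully polynomial-time approximation scheme (FPTAS) for counting the sink-free orientations of an arbitrary graph, and more generally the satisfying assignments of any read-twice CNF formula.

## 1. Introduction

Let $G$ be a multigraph with $n$ vertices and $m$ edges. A *sink-free orientation* (SFO) gives every vertex an outgoing edge. As in [CPP], a loop has one orientation and its vertex is never a sink. We assume that $G$ has an SFO, so $m\ge n$. Running times refer to a RAM with words of logarithmic length, and $\tilde O$ hides factors polylogarithmic in the input size and $1/\varepsilon$.

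A CNF formula is *read-twice* if each variable occurs at most twice. SFOs are the satisfying assignments of such a formula, with one variable per non-loop edge and one clause per loopless vertex. Counting them exactly is #P-complete [BD].

### Previous results

**Sampling.** Cohn, Pemantle and Propp [CPP] introduced *sink popping*: orient the edges at random and, while there is a sink, resample its edges. They proved that the output is uniform, that the expected number of pops is at most $\binom n2$, and that the expected time is $O(nm)$.

Guo and He [GH] showed that at most $n(n-1)$ edges are resampled in expectation, which gives time $O(m+n^2)$. They showed that this is tight for sink popping and asked whether a faster algorithm exists. For minimum degree at least 3, Anand, Freifeld, Guo, Wang and Wang [AFGWW] gave an $\varepsilon$-approximate sampler running in time $O(m\log(m/\varepsilon))$.

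**Counting.** For minimum degree at least 3, [AFGWW] gave an FPTAS and a randomized scheme running in time $O((n/\varepsilon)^2\log(n/\varepsilon))$. For general graphs they record the randomized bound $\tilde O(n^3/\varepsilon^2)$. Bencs and Regts [BR] improved the deterministic time to $O(n(m/\varepsilon)^7)$, again for minimum degree at least 3, and left minimum degree 2 open.

Lin, Liu and Lu [LLL] gave an FPTAS for *monotone* read-twice formulas. They asked whether one exists for all read-twice formulas.

### New results

**Theorem 1.** *An exactly uniform SFO of any graph that has one can be generated from fair random bits in expected time $O(m)$. The algorithm runs sink popping with biased coins on a compressed graph. In expectation it makes fewer than $2n$ pops and fewer than $5n$ edge resamplings, however the sinks are chosen. Both counts are independent of the output.*

This running time is optimal, and the theorem answers the question of Guo and He. For minimum degree at least 3, linear time can also be deduced from the formula for the expected number of pops in [GJL] and the marginal bounds in [BR]. The difficulty lies in vertices of degree 2.

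**Corollary 2.** *The number of SFOs of any graph can be estimated within a factor $1\pm\varepsilon$, with probability at least $3/4$, in expected time $\tilde O(mn/\varepsilon^2)$.*

**Theorem 3.** *Let $0<\varepsilon<1$.*

*(a) The number of satisfying assignments of any read-twice CNF formula with $N$ variables and clauses in total can be computed deterministically within a factor $1\pm\varepsilon$ in time $\tilde O(N^7/\varepsilon)$. In particular, there is an FPTAS for the SFOs of all graphs.*

*(b) For SFOs of graphs of minimum degree at least 3, deterministic time $O(m)+\tilde O(n^2/\varepsilon)$ suffices.*

Part (a) answers the questions in [LLL] and [BR]. Part (b) improves the deterministic bound of [BR]. Up to logarithmic factors, it is also faster by a factor $1/\varepsilon$ than the randomized scheme of [AFGWW].

Both proofs are guided by an analogy: the odds of being a sink behave like an electrical resistance. For sampling, we show that these resistances are small on average, although individual ones can be of order $n$. For counting, we explore a computation tree only where it carries substantial current.

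## 2. Popping with biased coins

Let $H$ be a loopless multigraph. Let $P$ be a product measure on its orientations under which both directions of each edge have positive probability. For $S\subseteq V(H)$, let $\Omega_S$ be the set of orientations with no sink in $S$, and put $Z(S)=P(\Omega_S)$. If $Z(S)>0$, put $\mu_S=P(\cdot\mid\Omega_S)$.

*$S$-popping* starts from a sample of $P$. While $S$ contains a sink, it chooses one and resamples its edges according to $P$. Let $Q_v$ be the number of pops at $v$.

The next lemma is essentially known [CPP, GJL]. We prove it in the form we need.

**Lemma 4.** *Suppose $Z(S)>0$, and let $v\in S$.*

1. *$S$-popping terminates almost surely. Its output has law $\mu_S$ and is independent of $(Q_u)_{u\in S}$.*
2. *$1+Q_v$ is geometric with mean $Z(S-v)/Z(S)$.*
3. *Order $S$ with $v$ last and always pop the first sink. Each time $S-v$ contains no sink, the current orientation has law $\mu_{S-v}$, conditionally on the sequence of pops so far.*

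*Proof.* Place an infinite stack of independent samples under each edge. A pop discards the top entries of the edges involved. The diamond lemma [CPP, Lemma 2.1] says that, for fixed stacks, the pop counts and the final orientation do not depend on the choice of sinks. This statement is deterministic, and it applies here after adding loops at the vertices outside $S$. We may therefore use the rule in (3) throughout.

Fix $\omega^*\in\Omega_S$. Every sink in $S$ has an edge that disagrees with $\omega^*$. If successive pops set their edges to agree with $\omega^*$, the process stops within $|E(H)|$ pops. The probability of this is bounded below from every state, so the process terminates almost surely.

We claim that for each finite word $w$ over $S$ there is a number $c_w$ such that
$$
\Pr[\text{the first }|w|\text{ pops are }w\text{ and leave orientation }\omega]=c_wP(\omega)
\quad\text{for all }\omega\in\Omega_{S-v}. \tag{1}
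$$
The word $w$ determines which stack positions are discarded and which are exposed at the end. Take stacks in the event in (1), and replace the finally exposed entries $\omega$ by any $\omega'\in\Omega_{S-v}$. The sequence $w$ remains legal, since each pop is justified by the entries it discards.

For either set of stacks, a sink stays a sink until it is popped, because none of its neighbours is a sink. There is no sink in $S-v$ at the end. So any sink in $S-v$ at an intermediate time consists entirely of entries that $w$ discards. The two sets of stacks therefore have the same sinks in $S-v$ at every time, and the rule selects $w$ for both. This proves (1).

Statement (3) follows. Taking $\omega\in\Omega_S$ gives the rest of statement (1). Finally, each time $S-v$ has no sink, the process stops with conditional probability $Z(S)/Z(S-v)$ and otherwise pops $v$. This gives statement (2). ∎

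Now fix $W\subseteq V(H)$ with $Z(W)>0$, and suppose every vertex of $W$ has degree at least 2. Write $E(v)$ for the set of edges at $v$. For $S\subseteq W-v$ and nonempty $A\subseteq E(v)$, define the odds
$$
\rho_S(v,A)=\frac{\mu_S(\text{all edges of }A\text{ point to }v)}{\mu_S(\text{some edge of }A\text{ points away from }v)}.
$$
By Lemma 4, $W$-popping satisfies
$$
\mathbb E Q_v=\rho_{W-v}(v,E(v)). \tag{2}
$$
For $e\in E(v)$, put
$$
\lambda(v,e)=\frac{P(e\text{ points to }v)}{P(e\text{ points away from }v)},
\qquad b(v,e)=\max_{S\subseteq W-v}\rho_S(v,\{e\}).
$$

**Lemma 5 (series and parallel laws).** *All these odds are positive and finite. For an edge $e=vu$,*
$$
\rho_S(v,\{e\})=
\begin{cases}
\lambda(v,e),&u\notin S,\\
\lambda(v,e)\bigl(1+\rho_{S-u}(u,E(u)-e)\bigr),&u\in S.
\end{cases} \tag{3}
$$
*Moreover,*
$$
\rho_S(v,A)\le\Bigl(\sum_{e\in A}\frac1{b(v,e)}\Bigr)^{-1}\le\frac1{|A|^2}\sum_{e\in A}b(v,e). \tag{4}
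$$

*Proof.* Turning edges towards $v$ creates no sink in $S$, so the odds are positive.

If $u\notin S$, the event $\Omega_S$ does not involve $e$, which gives the first case of (3). Suppose $u\in S$. Under $\mu_{S-u}$, the edge $e$ is independent of the other edges. Let $s$ be the probability under this measure that some other edge leaves $u$. Conditioning on $u$ not being a sink changes the odds of $e$ to $\lambda(v,e)/s$. This is the second case.

Let $A=\{e_1,\dots,e_d\}$ with $e_i=vu_i$, and put $S_i=S\setminus\{u_1,\dots,u_{i-1}\}$. Condition $\mu_S$ on $e_1,\dots,e_{i-1}$ pointing to $v$. Then $u_1,\dots,u_{i-1}$ are not sinks, so the other edges have the same law as under $\mu_{S_i}$. The chain rule gives
$$
1+\frac1{\rho_S(v,A)}=\prod_{i=1}^d\Bigl(1+\frac1{\rho_{S_i}(v,\{e_i\})}\Bigr).
$$
Together with (3), this proves finiteness by induction on $|S|$. Expanding the product gives the first inequality in (4). The second is the inequality between the harmonic and arithmetic means. ∎

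## 3. The linear-time sampler

### The algorithm

Call a vertex *free* if it has a loop, and *constrained* otherwise. Delete the loops. We need a uniform orientation with no constrained sink.

**Step 1: prune.** While some constrained vertex has degree 1, orient its edge away from it, as is forced, and delete the vertex and the edge. Since an SFO exists, every remaining constrained vertex has degree at least 2.

Call a remaining vertex a *junction* if it is free or has degree at least 3. A component without junctions is a cycle. Choose one of its two SFOs by a fair coin and remove it.

The remaining edges are partitioned into *threads*. These are paths between two junctions, possibly equal, whose interior vertices are constrained and have degree 2.

**Step 2: compress.** Build a loopless graph $H$ on the junctions as follows.

- A thread of length 1 remains an edge, oriented by a fair coin.
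- A thread of length $\ell\ge2$ from $u$ to $v$ becomes a two-edge path $u,x,v$ through a new *midpoint* $x$. Each of its two edges independently points to $x$ with probability $1/\ell$.

Let $W$ consist of the constrained junctions and the midpoints.

**Step 3: pop.** Run $W$-popping on $H$.

**Step 4: expand.** Threads of length 1 keep their orientation. In a thread of length $\ell\ge2$ from $u$ to $v$, direct the first $j$ edges towards $u$ and the others towards $v$, where $j$ is given by this table.

| Orientation in $H$ | Probability under $P$ | Value of $j$ |
|---|---|---|
| $u\to x\to v$ | $(\ell-1)/\ell^2$ | $0$ |
| $u\leftarrow x\leftarrow v$ | $(\ell-1)/\ell^2$ | $\ell$ |
| $u\leftarrow x\to v$ | $(\ell-1)^2/\ell^2$ | uniform in $\{1,\dots,\ell-1\}$ |

### Correctness

The values $j=0,\dots,\ell$ describe exactly the orientations of the thread with no interior sink. Expansion preserves the out-degree of each junction. Hence every SFO of $G$ arises from exactly one choice of cycle orientations, element of $\Omega_W$, and values of $j$. In particular, $Z(W)>0$.

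By the table, each value of $j$ receives the same weight $(\ell-1)/\ell^2$. Lemma 4 now shows that the output is uniform and independent of the pop counts.

If Step 1 removes $c$ cycles and there are $m_1$ threads of length 1, the same computation gives
$$
\#\mathrm{SFO}(G)=2^{c+m_1}\,Z(W)\prod_{\text{threads with }\ell\ge2}\frac{\ell^2}{\ell-1}. \tag{5}
$$

### The number of pops

Let $n_2$ be the number of interior vertices of threads, and let $n_3$ be the number of constrained junctions. Then $n_2+n_3\le n$.

A *dart* $\alpha$ is a thread with a direction of traversal. Write $\bar\alpha$ for its reverse and $\ell_\alpha$ for its length, so that
$$
\sum_\alpha(\ell_\alpha-1)=2n_2.
$$
Let $\mathrm{out}(v)$ be the set of darts starting at a junction $v$. Taking first edges identifies $\mathrm{out}(v)$ with $E(v)$ in $H$.

For a dart $\alpha$ from $u$ to $v$ with first edge $e$ in $H$, put $r_\alpha=b(u,e)$. If $v$ is free, put $p_\alpha=0$. If $v$ is constrained and has degree $d\ge3$, put
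$$
p_\alpha=\frac1{(d-1)^2}\sum_{\beta\in\mathrm{out}(v)-\bar\alpha}r_\beta.
$$
We claim that
$$
r_\alpha\le\ell_\alpha+p_\alpha. \tag{6}
$$
For $\ell_\alpha=1$, this follows directly from (3) and (4). Otherwise, let $x$ be the midpoint and let $e'$ be the second edge of $\alpha$ in $H$. Since $\lambda(x,e')=1/(\ell_\alpha-1)$, (3) and (4) give
$$
b(x,e')\le\frac{1+p_\alpha}{\ell_\alpha-1}. \tag{7}
$$
Since $\lambda(u,e)=\ell_\alpha-1$, another application of (3) gives
$$
r_\alpha\le(\ell_\alpha-1)\bigl(1+b(x,e')\bigr)\le\ell_\alpha+p_\alpha.
$$

We now sum over all darts. Put $y_\alpha=\max(r_\alpha-2,0)$ and $z_\alpha=\max(p_\alpha-1,0)$. By (6), $y_\alpha\le\ell_\alpha-1+z_\alpha$, so
$$
\sum_\alpha y_\alpha\le2n_2+\sum_\alpha z_\alpha.
$$
If $\alpha$ ends at a constrained junction $v$ of degree $d$, then $2/(d-1)\le1$ implies
$$
z_\alpha\le\frac1{(d-1)^2}\sum_{\beta\in\mathrm{out}(v)-\bar\alpha}y_\beta.
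$$
When we sum this over the darts ending at $v$, each $\beta\in\mathrm{out}(v)$ appears $d-1$ times. Its total coefficient is therefore $1/(d-1)\le1/2$. Thus $\sum z_\alpha\le\frac12\sum y_\alpha$. The sums are finite by Lemma 5, and so
$$
\sum_\alpha y_\alpha\le4n_2,\qquad\sum_\alpha z_\alpha\le2n_2. \tag{8}
$$

For a constrained junction $v$ of degree $d$, (2) and (4) give
$$
d\,\mathbb EQ_v\le\frac1d\sum_{\beta\in\mathrm{out}(v)}r_\beta\le2+\frac13\sum_{\beta\in\mathrm{out}(v)}y_\beta.
$$
By (8), pops at junctions cause at most $2n_3+\frac43n_2$ edge resamplings in expectation.

For the midpoint $x$ of darts $\alpha$ and $\bar\alpha$, (2), (4) and (7) give
$$
2\,\mathbb EQ_x\le\frac{(1+p_\alpha)+(1+p_{\bar\alpha})}2\le2+\frac{z_\alpha+z_{\bar\alpha}}2.
$$
There are at most $n_2$ midpoints. By (8), their pops cause at most $3n_2$ edge resamplings in expectation.

The expected number of edge resamplings is therefore at most $2n_3+\frac{13}3n_2<5n$. A junction pop resamples at least three edges and a midpoint pop resamples two. So the expected number of pops is at most
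$$
\tfrac13\bigl(2n_3+\tfrac43n_2\bigr)+\tfrac32n_2=\tfrac23n_3+\tfrac{35}{18}n_2<2n.
$$

### Running time

Apart from generating random choices, Steps 1, 2 and 4 take time $O(m)$. In Step 3 we maintain the out-degrees and a list of sinks, as in [CPP]. Initialization takes $O(m)$ operations and coin tosses, and a pop at $v$ takes $O(\deg v)$.

To toss a coin of bias $1/\ell$, compare a stream of fair bits with the binary expansion of $1/\ell$, generated by long division. Stop at the first difference. This takes constant expected time. A uniform element of $\{1,\dots,\ell-1\}$ takes expected time $O(\log\ell)$ by rejection, and these costs sum to $O(m)$. This proves Theorem 1. ∎

Since the pop counts are independent of the output, one may restart Step 3 whenever it exceeds $10n$ resamplings without introducing bias. More than $k$ attempts are then needed with probability at most $2^{-k}$.

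### Proof of Corollary 2

Write $W=\{v_1,\dots,v_k\}$, where $k\le n$, and put $W_i=\{v_1,\dots,v_i\}$. Run $W$-popping in stages, where stage $i$ pops sinks in $W_i$ until there are none. Let $X_i$ be one plus the number of pops of $v_i$ in stage $i$.

By the diamond lemma, we may analyse the $X_i$ under the rule that always pops the first sink. Apply Lemma 4(3) to $W_i$. Conditionally on the pops of the earlier stages, $X_i$ is geometric with mean $Z(W_{i-1})/Z(W_i)$. So the $X_i$ are independent, and $\operatorname{Var}X_i\le(\mathbb EX_i)^2$.

Perform $K$ independent runs, each of expected cost $O(m)$, and multiply the $k$ sample means. The product has mean $1/Z(W)$ and relative variance at most $(1+1/K)^n-1$. Taking $K$ to be a sufficiently large multiple of $n/\varepsilon^2$, Chebyshev's inequality and (5) finish the proof. ∎

## 4. Deterministic counting

We use a recursion in the style of Weitz [W]. Its monotone case appears in [LLL], and its SFO case is equivalent to the recursion in [BR]. Truncation at non-uniform depths was used in [LLY]. Our truncation is chosen from values computed along the way. It bounds the *width* of the tree, so we do not need correlations to decay exponentially with depth.

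Let the input have $n$ clauses and $m$ variables, and put $N=n+m$. After merging repeated literals and deleting tautologies, no clause contains a variable twice.

Satisfiability of a read-twice formula can be tested in linear time (cf. [T]). Apply unit propagation. If no empty clause appears, every remaining clause has at least two variables, and every variable lies in at most two clauses. Hall's theorem then assigns a distinct variable to each clause, so the formula is satisfiable.

### 4.1 The recursion

A *query* is a pair $x=(\Phi,C)$, where $\Phi$ is a satisfiable formula, $C$ is a clause, and $\Phi\wedge C$ is read-twice. Let $s_x$ be the probability that a uniform satisfying assignment of $\Phi$ satisfies $C$. Call $x$ *trivial* if $s_x\in\{0,1\}$. Two satisfiability tests decide whether $x$ is trivial and, if so, determine $s_x$.

If the input $C_1\wedge\dots\wedge C_n$ is satisfiable, its number of satisfying assignments is
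$$
2^m\prod_{i=1}^n s_{(C_1\wedge\dots\wedge C_{i-1},\,C_i)}. \tag{9}
$$

Suppose $s_x<1$, and write $C=l_1\vee\dots\vee l_d$. Let $\Phi_i$ be obtained from $\Phi$ by setting $l_1,\dots,l_{i-1}$ false, deleting satisfied clauses and false literals. Each $\Phi_i$ is satisfiable. Let $a_i$ be the probability that $l_i$ holds in a uniform satisfying assignment of $\Phi_i$. Then
$$
s_x=1-\prod_{i=1}^d(1-a_i). \tag{10}
$$

If the variable of $l_i$ does not occur in $\Phi_i$, then $a_i=1/2$. Otherwise it occurs in exactly one clause $D$ of $\Phi_i$. Let $D'$ be $D$ with that occurrence removed. We call the query $y=(\Phi_i-D,D')$ the *child of $x$ at position $i$*.

In a uniform satisfying assignment of $\Phi_i-D$, the literal $l_i$ is a fair bit independent of $D'$. Conditioning on $D$ gives
$$
a_i=\frac{s_y}{1+s_y}\quad\text{if }D=D'\vee\neg l_i,
\qquad
a_i=\frac1{1+s_y}\quad\text{if }D=D'\vee l_i. \tag{11}
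$$
Call these the *opposite-sign* and *same-sign* cases. The formula of a child has fewer clauses than that of its parent, so the recursion terminates.

Equations (10) and (11) define a function $F_x$ of the children's values, each ranging over $[0,1]$, with $s_x=F_x(s)$. Define $F_x^-$ in the same way, but with $a_i$ replaced by $1/2$ in the same-sign case. Then $F_x^-\le F_x$, and $F_x^-$ is nondecreasing in every argument.

Fix a nontrivial root query $o$ and consider its recursion tree, with trivial queries as leaves. A *$B$-floor* is an assignment of numbers $f_x\in[0,1]$ to the nodes such that
$$
f_x=s_x\quad\text{for trivial }x,
\qquad
1/B\le f_x\le F_x^-(f)\quad\text{for nontrivial }x.
$$
Induction from the leaves gives $f_x\le s_x$, because $F_x^-(f)\le F_x^-(s)\le F_x(s)$.

**Lemma 6.** *Put $f_x=s_x$ for trivial $x$. For nontrivial $x=(\Phi,C)$, put $f_x=1/(k+2)$, where $k$ is the number of clauses of $\Phi$. For each nontrivial root in (9), this is an $(n+1)$-floor.*

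*Proof.* We always have $k\le n-1$. If $x$ is nontrivial, some $a_i$ in (10) is positive. If position $i$ is not an opposite-sign case, then $F_x^-(f)\ge1/2\ge f_x$. Otherwise its child $y$ has $s_y>0$, so $f_y\ge1/(k+1)$. Then $F_x^-(f)\ge f_y/(1+f_y)\ge1/(k+2)$. ∎

### 4.2 Current in a partial tree

Fix a $B$-floor. A *partial tree* is obtained from the root by repeatedly *expanding* a nontrivial node, that is, adding all its children (possibly none). Call a node *open* if it is nontrivial and unexpanded.

Define a lower bound $\sigma$ and an estimate $\hat s$ from the leaves upwards:
$$
\sigma_x=\hat s_x=f_x\quad\text{if }x\text{ is unexpanded},
$$
$$
\sigma_x=F_x^-(\sigma),\qquad\hat s_x=F_x(\hat s)\quad\text{if }x\text{ is expanded}.
$$
By induction,
$$
f_x\le\sigma_x\le\min(s_x,\hat s_x). \tag{12}
$$

For an expanded node $x$, let $a_1^-,\dots,a_d^-$ be the numbers used in evaluating $F_x^-(\sigma)$. Thus $\sigma_x=1-\prod_j(1-a_j^-)$. For the child $y$ at position $i$, put
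$$
g_y=\frac{1}{1+\sigma_y}\prod_{j\ne i}\sqrt{1-a_j^-}.
$$
Finally, put $t_o=1$, and $t_y=t_xg_y$ for each child $y$ of $x$.

Expanding a node $x$ changes $\sigma_x$ from $f_x$ to $F_x^-(f)\ge f_x$. Since the functions $F^-$ are monotone, no value of $\sigma$ decreases. Consequently, **no $t_y$ increases as the tree grows.**

The next lemma says that $t_x\sigma_x$ behaves like a current, while the influence of $x$ on the root is at most $t_x^2$.

**Lemma 7.** *If $A$ is a set of nodes of a partial tree, none an ancestor of another, then*
$$
\sum_{x\in A}t_x\sigma_x\le\sigma_o. \tag{13}
$$
*Moreover,*
$$
|\hat s_o-s_o|\le\sum_{x\text{ open}}t_x^2. \tag{14}
$$

*Proof.* Fix an expanded node $x$. Since $0\le a_j^-\le1/2$, we can write $1-a_j^-=e^{-2u_j}$ with $u_j\ge0$. Put $U=\sum_ju_j$.

For the child $y$ at position $i$, we have $\sigma_y/(1+\sigma_y)\le a_i^-$ in both sign cases. Therefore
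$$
g_y\sigma_y\le(1-e^{-2u_i})\,e^{-(U-u_i)}=2e^{-U}\sinh u_i.
$$
The function $\sinh$ is superadditive on $[0,\infty)$. Summing over the children gives
$$
\sum_y g_y\sigma_y\le2e^{-U}\sinh U=1-e^{-2U}=\sigma_x.
$$
Multiplying by $t_x$ and iterating proves (13).

By (12), the children's vectors $(s_y)$ and $(\hat s_y)$ both lie in the box $\prod_y[\sigma_y,1]$. At every point $\xi$ of this box, the numbers $a_j(\xi)$ used in $F_x(\xi)$ satisfy $a_j(\xi)\ge a_j^-$. In the opposite-sign case this follows from monotonicity. In the same-sign case it follows from $1/(1+\xi_y)\ge1/2$.

Hence, for the child $y$ at position $i$,
$$
\Bigl|\frac{\partial F_x}{\partial\xi_y}\Bigr|
=\frac{\prod_{j\ne i}(1-a_j(\xi))}{(1+\xi_y)^2}\le g_y^2.
$$
The mean value theorem gives $|\hat s_x-s_x|\le\sum_yg_y^2\,|\hat s_y-s_y|$. The error is zero at trivial nodes and at most 1 at open nodes. Iterating proves (14). ∎

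### 4.3 The algorithm

Fix $0<\eta<1$ and start with the root alone. For $h=0,1,2,\dots$, as long as the tree has nodes at depth $h$, do the following.

1. For the current tree, compute each $t_x^2$ with absolute error at most $\eta^2/4$.
2. Expand the open nodes at depth $h$ whose computed value is at least $\eta^2/2$.

At the end, return $\hat s_o$, computed with absolute error at most $\eta^2/4$.

**Lemma 8.** *At most $2B/\eta$ nodes are expanded at each depth. The returned value differs from $s_o$ by at most $2B\eta s_o$.*

*Proof.* At the start of round $h$, each node expanded in that round has $t_x\ge\eta/2$ and $\sigma_x\ge1/B$. By (13), there are at most $2B/\eta$ such nodes.

A node left open has $t_x\le\eta$ in its round, and hence also in the final tree. Applying Lemma 7 to that tree gives
$$
|\hat s_o-s_o|\le\sum_{x\text{ open}}t_x^2
\le B\eta\sum_{x\text{ open}}t_x\sigma_x
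\le B\eta\sigma_o\le B\eta s_o.
$$
The rounding error is also at most $B\eta s_o$, since $s_o\ge1/B$. ∎

**Precision.** Let $M$ be the total length of the query clauses at expanded nodes. There are at most $n$ depths, so $M\le2mnB/\eta$.

The quantities $\sigma_x$, $\hat s_x$ and $t_x^2$ are given by arithmetic expressions of size $O(nM)$ in the operations $ab$, $1-a$ and $1/(1+a)$. These operations preserve $[0,1]$ and are 1-Lipschitz in each argument there. The total rounding error is thus at most the size of the expression times the rounding unit. Fixed-point arithmetic with $O(\log(NB/\eta))$ bits therefore suffices.

Using prefix and suffix products to evaluate the $g_y^2$, the numerical work in each round takes time $\tilde O(M)$.

### 4.4 Proof of Theorem 3(a)

If the input is unsatisfiable, output 0. Otherwise, evaluate the trivial factors of (9) exactly. For the other factors, use the floor of Lemma 6, with $B=n+1$ and $\eta=\varepsilon/(4nB)$. Each factor has relative error at most $\varepsilon/(2n)$, so the product is within a factor $1\pm\varepsilon$.

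For one factor, $M=O(mn^4/\varepsilon)$. There are at most $M+1$ nodes, each constructed and tested for triviality in time $O(N)$. There are at most $n$ rounds, each with numerical cost $\tilde O(M)$. The total time for all $n$ factors is $\tilde O(nNM)=\tilde O(N^7/\varepsilon)$. ∎

### 4.5 Proof of Theorem 3(b)

Let $\Psi$ be the SFO formula. Its clauses have length at least 3, and a variable that occurs twice does so with opposite signs. By Hall's theorem, every set of clauses of $\Psi$ is satisfiable.

Consider queries $(\Phi,C)$ in which $\Phi$ is a set of clauses of $\Psi$, and $C$ is another clause of $\Psi$ with at most one literal removed. Setting literals of $C$ false only deletes whole clauses of $\Phi$. Thus $s_x<1$, all children are queries of the same form, and the same-sign case never occurs.

Induction on the number of clauses in $\Phi$ shows that every $a_i\ge1/3$ and
$$
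s_x\ge1-(2/3)^{|C|}\ge5/9>1/2. \tag{15}
$$
So every such query is nontrivial, and no satisfiability tests are needed. The same calculation shows that $f\equiv1/2$ is a 2-floor.

In time $O(m)$, delete all clauses longer than $\Delta=\lceil\log_{3/2}(4n/\varepsilon)\rceil$. By (15), restoring them one at a time multiplies the count by a total factor in $[1-\varepsilon/4,1]$. It therefore suffices to approximate the count for the remaining formula within $1\pm\varepsilon/4$. We do this as in part (a), with $B=2$ and $\eta=\varepsilon/(32n)$.

Since $\sigma_y\ge1/2$, every $g_y$ is at most $2/3$. The tree therefore has depth $O(\log(1/\eta))$. By Lemma 8, it has $\tilde O(n/\varepsilon)$ nodes.

A node is described by its query clause and the $O(\Delta\log(1/\eta))$ clauses deleted since the root. It can thus be constructed in polylogarithmic time. Each factor in (9) costs $\tilde O(n/\varepsilon)$, and the total time is $O(m)+\tilde O(n^2/\varepsilon)$. ∎

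## References

[AFGWW] K. Anand, G. Freifeld, H. Guo, C. Wang and J. Wang, *Sink-free orientations: a local sampler with applications*, APPROX/RANDOM 2025, LIPIcs 353, article 60. arXiv:2502.05877.

[BD] R. Bubley and M. Dyer, *Graph orientations with no sink and an approximation for a hard case of #SAT*, SODA 1997, 248–257.

[BR] F. Bencs and G. Regts, *Barvinok's interpolation method meets Weitz's correlation decay approach*. arXiv:2507.03135.

[CPP] H. Cohn, R. Pemantle and J. Propp, *Generating a random sink-free orientation in quadratic time*, Electron. J. Combin. 9 (2002), R10.

[GH] H. Guo and K. He, *Tight bounds for popping algorithms*, Random Structures & Algorithms 57 (2020). arXiv:1807.01680.

[GJL] H. Guo, M. Jerrum and J. Liu, *Uniform sampling through the Lovász local lemma*, J. ACM 66 (2019). arXiv:1611.01647.

[LLL] C. Lin, J. Liu and P. Lu, *A simple FPTAS for counting edge covers*, SODA 2014. arXiv:1309.6115.

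[LLY] L. Li, P. Lu and Y. Yin, *Approximate counting via correlation decay in spin systems*, SODA 2012. arXiv:1109.0604.

[T] C. Tovey, *A simplified NP-complete satisfiability problem*, Discrete Appl. Math. 8 (1984), 85–89.

[W] D. Weitz, *Counting independent sets up to the tree threshold*, STOC 2006, 140–149.
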